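# Frobenius structures on all q-hypergeometric operators, and congruences to all orders

Claude

*Autonomous unpublished manuscript*

**Abstract.** Vargas-Montoya proved a confluence theorem and a congruence theorem for q-difference operators with a strong Frobenius structure. He constructed such structures for some q-hypergeometric operators of order one, and asked about higher order. We settle this question. His definition is never satisfied by a monic operator in $\delta_q$ of order at least two. If the Frobenius matrix may have poles at $z=0$ and need only be invertible after inverting explicit constants, then every q-hypergeometric operator has one, at every prime not dividing the denominators of its parameters. We construct it by an explicit formula and determine its cyclotomic factors. We also strengthen both general theorems. In particular, integral solutions are automatic modulo every power of $(p,q-1)$.

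## 1. Introduction

### 1.1 Notation

Fix a prime $p$, possibly $2$. Put
$$\Lambda=\mathbb Z_p[[q-1]],\quad \mathfrak m=(p,q-1),\quad [\gamma]=\frac{q^\gamma-1}{q-1}\ \ (\gamma\in\mathbb Z_p),\quad \xi=[p]=\Phi_p(q).$$
The element $[\gamma]$ is a unit exactly when $\gamma$ is. We use the operators
$$\sigma f=f(q,qz),\qquad \delta=\frac{\sigma-1}{q-1},\qquad \varphi f=f(q^p,z^p),\qquad T_\gamma=[\gamma]+q^\gamma\delta .$$
With $\wedge$ denoting $\mathfrak m$-adic completion, set
$$R^+=\Lambda[z,(1-z)^{-1}]^\wedge,\quad R=R^+[1/z],\quad E=(\Lambda[z]_{(\mathfrak m,z)})^\wedge,\quad \mathcal E=E[1/z]^\wedge,\quad \Omega=\Lambda((z))^\wedge .$$
These are Noetherian domains, stable under $\sigma,\delta,\varphi$, and $R^+\subset E\subset\Lambda[[z]]$. The ring $E$ is the ring $E_{\mathbb Z,q,p}$ of [V2]. We have $\mathcal E=O[[q-1]]$ and $\Omega=O_1[[q-1]]$, where $O\subset O_1$ are the $p$-adic completions of $\mathbb Z_p[z]_{(p)}$ and $\mathbb Z_p((z))$. Let $K=\operatorname{Frac}E$, let $\kappa=\operatorname{Frac}\Lambda$, and let $E_p\supset O$ be the field of analytic elements.

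A *Frobenius matrix of period $h\ge 1$* for a system $\sigma Y=BY$ is a matrix $H$ with $\det H\neq0$ and
$$\sigma(H)\,\varphi^h(B)=BH. \tag{1}$$
For a monic operator in $\delta$ with companion matrix $C$, one takes $B=I+(q-1)C$. Then (1) reads
$$\delta H=CH-[p^h]\,\sigma(H)\,\varphi^h(C). \tag{2}$$
Call $H$ *strict* if $H\in GL_n(E)$. This is the definition of a strong Frobenius structure in [V2].

The q-hypergeometric operator is
$$L_{\alpha,\beta}=\prod_{j=1}^nT_{\beta_j-1}-z\prod_{i=1}^nT_{\alpha_i},\qquad \alpha,\beta\in\mathbb Z_p^n .$$
Its leading coefficient is a unit of $R^+$. Write $B_{\alpha,\beta}$ for the matrix $B$ of the corresponding monic operator.

### 1.2 Previous results

Vargas-Montoya [V2] proved the following.

1. A strict Frobenius matrix of a monic operator in $E[\delta]$ specializes at $q=1$ to a classical strong Frobenius structure.
2. A solution $f\in\Lambda[[z]]$ of an operator of order $n$ with a strict Frobenius matrix satisfies a nontrivial congruence $\sum_{i=0}^{n^2}d_i\varphi^{ih}(f)\equiv0$ modulo $\Phi_p(q)\vartheta[[z]]$. Here $\vartheta\subset\kappa$ is the valuation ring of the $\mathfrak m$-adic order. As $\Phi_p(q)$ generates the maximal ideal of $\vartheta$, this congruence depends only on $f\bmod\mathfrak m$.
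3. $L_{\alpha,\beta}$ has a strict Frobenius matrix if $n=1$, $\beta=1$, $\alpha=a/b\in(0,1]$ and $p\equiv1\pmod b$.

He asked about general $L_{\alpha,\beta}$, expecting a positive answer for almost all $p$ when no $\alpha_i-\beta_j$ is an integer. For the classical case $q=1$, see Dwork's construction as presented in [Ke], and [V1].

The closest other results that I know are these.

- Shirai [Sh] treats $\alpha=(\frac12,\frac12)$, $\beta=(1,1)$ for odd $p$. He obtains a Frobenius structure over $\Lambda[[z]]$, and one on the unit-root line over the ordinary locus.
- Smirnov [Sm] constructs Frobenius intertwiners for the $(n+1)$-parameter family in which $\alpha_i-\beta_i$ is independent of $i$. His $q$ is a $p$-adic number, and his matrices have entries in the field of analytic elements.
- Garoufalidis and Wheeler [GW] treat rational parameters with $0<\alpha_j<\beta_j\le1$ and $\beta_n=1$. They expand the q-hypergeometric series at roots of unity and prove Frobenius gluing for almost all $p$. Unbounded $p$-denominators and poles at roots of unity are allowed there.

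### 1.3 New results

**Theorem A (existence).**

(a) *For all $\alpha,\beta\in\mathbb Z_p^n$ there is $U\in GL_n(R)$ such that $H=U\operatorname{diag}(1,\xi,\dots,\xi^{n-1})$ satisfies*
$$\sigma(H)\,\varphi(B_{\alpha,\beta})=B_{p\alpha,\;p(\beta-1)+1}\,H .$$

(b) *Let $\alpha,\beta\in(\frac1d\mathbb Z)^n$ be arbitrary, let $p\nmid d$, and let $p^h\equiv1\pmod d$ with $h\ge1$. Then $L_{\alpha,\beta}$ has a Frobenius matrix of period $h$ of the form*
$$H=S\,U_1\Delta_1\cdots U_h\Delta_h\,\varphi^h(S)^{-1},\qquad \Delta_i=\operatorname{diag}\big(\Phi_{p^i}(q)^{e_{i,1}},\dots,\Phi_{p^i}(q)^{e_{i,n}}\big),$$
*with $U_i\in GL_n(R)$ and $S\in GL_n(R[1/c])$. The constant $c$ is a finite product of factors $[\alpha_i-\beta_j+l]$, $l\in\mathbb Z$, whose arguments are nonzero and independent of $p$. In particular, $c$ is a unit for almost all $p$. The matrix $H|_{q=1}$ is a strong Frobenius structure for the classical hypergeometric operator.*

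The exponents $e_{i,j}\in[0,n-1]$ are defined in Section 4. If no $\alpha_i-\beta_j$ is an integer, they are as follows. Mark the points of $p^{-i}\alpha$ and $p^{-i}\beta$ in $\frac1d\mathbb Z/\mathbb Z$. Walk around the circle, stepping up at each $\alpha$-point and down at each $\beta$-point, and call the lowest level $0$. The $e_{i,j}$ are the levels reached by the down steps. This is the zigzag rule for hypergeometric Hodge numbers, conjectured by Corti and Golyshev and proved by Fedorov [F].

Part (a) extends Smirnov's existence theorem to all $2n$ parameters, makes it integral in $q$, and gives the elementary divisors. Part (b) needs neither irreducibility nor a lower bound on $p$.

**Theorem B (the definition must be relaxed).**

(a) *No monic operator in $E[\delta]$ of order $n\ge2$ has a strict Frobenius matrix.*

(b) *In Theorem A(b), suppose $c$ is a unit. Then $L_{\alpha,\beta}$ has a Frobenius matrix in $GL_n(\mathcal E)$, of some period, if and only if all $e_{i,j}$ vanish. If no $\alpha_i-\beta_j$ is an integer, this happens for almost all $p$ if and only if the classical equation has finite monodromy.*

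So the question of [V2], read literally, has a negative answer for every $n\ge2$, and Theorem A is its correct positive form. The next two theorems contain results 1 and 2 above. They apply to all the operators of Theorem A(b).

**Theorem C (confluence).** *Let $C\in M_n(E)$, and let $H\in GL_n(K)$ satisfy (2). Then the semisimplification of the differential system $zY'=C|_{q=1}Y$ over $E_p$ has a strong Frobenius structure of period $h$. If $H\in GL_n(E_{(q-1)})$, the system itself has one, given by $H|_{q=1}$.*

**Theorem D (congruences).** *Let $B\in M_n(K)$ and $H\in GL_n(K)$ satisfy (1), and put $P=p^h$. Let $\nu$ be the $\kappa$-dimension of the space of solutions of $\sigma Y=BY$ in $\kappa((z))^n$. Let $f\ne0$ be a coordinate of such a solution. Then $\nu\le n$, and the following hold.*

(a) *There is an identity*
$$\sum_{i=0}^sb_i\,f(q^{P^i},z^{P^i})=0,\qquad s\le n\nu,\quad b_i\in E,\quad b_0b_s\ne0,$$
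*in which no prime element of $\Lambda$ divides all the $b_i$. In particular, no $\Phi_{p^j}(q)$ does.*

(b) *If $f\in\Lambda[[z]]$, there are $s'\le s$, $g\in\Omega^{s'}$ and $\Gamma\in GL_{s'}(\mathcal E)$ with $g=\Gamma\varphi^h(g)$ and $f\in\sum_i\mathcal Eg_i$. For every $l\ge1$ there are $a_{i,l}\in\mathcal E$ with*
$$f(q,z)\equiv\sum_{i=1}^{s'}a_{i,l}(q,z)\,g_i(1,z^{P^l})\pmod{(q^{P^l}-1)\Omega}.$$

(c) *If $f\in\Lambda[[z]]$, its coefficient sequence modulo $\mathfrak m^t$ is $p$-automatic for every $t\ge1$.*

Part (a) refines the argument of [V2]. Parts (b) and (c) go beyond reduction modulo $\mathfrak m$; their differential prototype is Christol's theory of algebraic elements [C]. For $f\in\mathbb Z[q][[z]]$, part (c) gives automaticity modulo $(p^a,\Phi_{p^j}(q)^b)$ for all $a,b,j\ge1$.

## 2. Words and their modules

Let $D=R[\delta]$ and $D^+=R^+[\delta]$ be the operator rings, with $\delta a=\sigma(a)\delta+\delta(a)$. The $T_\gamma$ commute with each other, and
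$$T_\gamma z=zT_{\gamma+1}. \tag{3}$$

A *word* is a sequence $w=(\gamma_k,\varepsilon_k)_{k\in\mathbb Z}$ in $\mathbb Z_p\times\{\pm1\}$ such that
$$\gamma_{k+2n}=\gamma_k+1,\qquad \varepsilon_{k+2n}=\varepsilon_k,\qquad \varepsilon_1+\dots+\varepsilon_{2n}=0 .$$
Its *height* is the periodic function $\eta$ with $\eta(k)-\eta(k-1)=\varepsilon_k$ and $\min\eta=0$. Its *weights* are the $n$ numbers $\eta(k)$ with $1\le k\le2n$ and $\varepsilon_k=-1$. They lie in $[0,n-1]$. They all vanish exactly when the signs alternate.

Let $N(w)$ be the left $D$-module with generators $y_k$, $k\in\mathbb Z$, and relations
$$y_k=T_{\gamma_k}y_{k-1}\ \text{ if }\varepsilon_k=1,\qquad y_{k-1}=T_{\gamma_k}y_k\ \text{ if }\varepsilon_k=-1, \tag{4}$$
$$y_{k+2n}=z^{-1}y_k. \tag{5}$$
By (3), one period of generators and relations suffices. Hence $N(w)=R\otimes_{R^+}N^+(w)$, where $N^+(w)$ is the $D^+$-module with generators $y_1,\dots,y_{2n}$ and relations (4) for $1\le k\le2n$, with $y_0:=zy_{2n}$.

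Define an increasing filtration by
$$F_tN(w)=\sum_{i+\eta(k)\le t}R\,\delta^iy_k .$$
It satisfies $\delta F_t\subset F_{t+1}$.

**Lemma 1.** *The elements $y_k$ with $1\le k\le2n$ and $\varepsilon_k=-1$ form an $R^+$-basis of $N^+(w)$, called the standard basis. Those with $\eta(k)\le t$ form an $R$-basis of $F_tN(w)$. For any $k$ with $\eta(k)=t<\max\eta$, the class of $y_k$ in $\operatorname{gr}_tN(w)$ is a unit of $R$ times the class of a standard basis vector of weight $t$.*

*Proof.* Consider the presentation $\partial:\mathcal P_1\to\mathcal P_0$ of $N^+(w)$ by free $D^+$-modules of rank $2n$. Filter it by giving $\delta$ degree $1$, the generator $y_k$ degree $\eta(k)$, and the $k$-th relation degree $\max(\eta(k-1),\eta(k))$.

View $\mathbb Z/2n$ as a cycle whose $k$-th edge joins $k-1$ to $k$. Let $Z_t$ be the subgraph induced by the vertices of height at most $t$. Then $\operatorname{gr}_t\mathcal P_0$ is $R^+$-free on the symbols $e_k$ of $\delta^{t-\eta(k)}y_k$, indexed by the vertices of $Z_t$. Likewise, $\operatorname{gr}_t\mathcal P_1$ is free on the edges of $Z_t$. Up to a unit, $\operatorname{gr}_t\partial$ sends the $k$-th edge to
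$$e_k-q^{\varepsilon_k\gamma_k}e_{k-1},\qquad\text{where } e_0=q^{t-\eta(0)}z\,e_{2n}.$$

If $t\ge\max\eta$, then $Z_t$ is the whole cycle. Up to a unit, the determinant of $\operatorname{gr}_t\partial$ is $1-q^az$ for some $a\in\mathbb Z_p$. This is congruent to $1-z$ modulo $\mathfrak m$, so it is a unit of $R^+$. Thus $\operatorname{gr}_t\partial$ is bijective.

If $t<\max\eta$, then $Z_t$ is a disjoint union of arcs, and each edge eliminates its terminal vertex. So $\operatorname{gr}_t\partial$ is injective, and its cokernel is free on the initial vertices of the arcs. These are exactly the $k$ with $\eta(k)=t$ and $\varepsilon_k=-1$. After inverting $z$, each vertex is a unit multiple of the initial vertex of its arc.

Since $\operatorname{gr}\partial$ is injective, $\partial$ preserves the exact degree of every element. Therefore $\operatorname{gr}N^+(w)=\operatorname{coker}(\operatorname{gr}\partial)$, and all the assertions follow. ∎

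Let $w(\alpha,\beta)$ be the word whose letters $1,\dots,2n$ are
$$(\alpha_1,+),\dots,(\alpha_n,+),(\beta_1,-),\dots,(\beta_n,-).$$
Eliminating all generators but $y_0$ leaves the single relation $\prod T_{\alpha_i}\,y_0=\prod T_{\beta_j}\,z^{-1}y_0$. By (3),
$$N(w(\alpha,\beta))=D/DL_{\alpha,\beta},\qquad F_t=\sum_{i\le t}R\,\delta^iy_0. \tag{6}$$

The classical contiguity relations take the following form.

**Lemma 2.** *Let $\bar w$ arise from $w$ by exchanging the letters $k+2nl$ and $k+1+2nl$ for all $l\in\mathbb Z$. If their signs agree, then $N(w)\cong N(\bar w)$. If their signs differ and $\gamma_k\ne\gamma_{k+1}$, the same holds after inverting $[\gamma_k-\gamma_{k+1}]$.*

*Proof.* Put $T=T_{\gamma_k}$, $T'=T_{\gamma_{k+1}}$, $x=y_{k-1}$ and $x'=y_{k+1}$. Let $A_\pm$ be the product of those of $T,T'$ that have sign $\pm$. We claim that eliminating $y_k$ replaces the relations numbered $k$ and $k+1$ by $A_+x=A_-x'$. This suffices, since that relation does not depend on the order of the two letters.

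The claim is immediate for the signs $(+,+)$, $(-,-)$ and $(+,-)$. For $(-,+)$, the relations are $x=Ty_k$ and $x'=T'y_k$. We have
$$T-q^{\gamma_k-\gamma_{k+1}}T'=[\gamma_k-\gamma_{k+1}],$$
so after the localization there are constants $a,b$ with $aT+bT'=1$. The two relations are then equivalent to $y_k=ax+bx'$ and $T'x=Tx'$. ∎

## 3. The Frobenius map

For a $D$-module $M$, the pullback $\varphi^*M=R\otimes_{\varphi,R}M$ is a $D$-module with
$$\delta(a\otimes v)=\delta(a)\otimes v+\xi\,\sigma(a)\otimes\delta v .$$
This is well defined because $\sigma\varphi=\varphi\sigma$ and $\delta\varphi=\xi\varphi\delta$. Since $[p\gamma]=\xi\varphi([\gamma])$, we have
$$T_{p\gamma}(1\otimes v)=\xi\otimes T_\gamma v. \tag{7}$$
Suppose $M,M'$ have bases $e,e'$, written as columns, on which $\sigma=1+(q-1)\delta$ acts by $\sigma e=Be$ and $\sigma e'=B'e'$. Then $e\mapsto H(1\otimes e')$ is a $D$-linear map $M\to\varphi^{h*}M'$ exactly when $\sigma(H)\varphi^h(B')=BH$.

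The *derived word* $w'$ is obtained by deleting the letters with $\gamma_k\notin p\mathbb Z_p$ and dividing the remaining $\gamma_k$ by $p$. To fix the numbering, put $j(0)=0$, and let $j(k)-j(k-1)$ be $1$ if $p\mid\gamma_k$ and $0$ otherwise. Set
$$(\gamma'_{j(k)},\varepsilon'_{j(k)})=(\gamma_k/p,\varepsilon_k)\qquad\text{when }p\mid\gamma_k .$$
Exactly one of $\gamma,\gamma+1,\dots,\gamma+p-1$ is divisible by $p$. Hence $j(k+2np)=j(k)+2n$, and $w'$ is again a word of period $2n$.

**Theorem 3.** *For every word $w$ there is an isomorphism of $D$-modules*
$$\Psi:N(w)\xrightarrow{\ \sim\ }\widetilde N:=\sum_{t\ge0}\xi^t\,\varphi^*F_tN(w')\ \subset\ \varphi^*N(w').$$
*In the standard bases of $N(w)$ and $\varphi^*N(w')$, its matrix is $U\operatorname{diag}(\xi^{e_1},\dots,\xi^{e_n})$, where $U\in GL_n(R)$ and the $e_i$ are the weights of $w'$.*

This is a q-analogue of Fontaine–Laffaille strong divisibility. It holds with no restriction on the weights relative to $p$.

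*Proof.* **Step 1: the target.** Write $y'_j$ and $\eta'$ for the generators and height of $w'$, and put $Y_j=\xi^{\eta'(j)}\otimes y'_j$. By Lemma 1, $\widetilde N$ is a $D$-submodule containing every $Y_j$. It is $R$-free on the $n$ elements $Y_j$ that come from the standard basis. By (7),
$$Y_j=T_{p\gamma'_j}Y_{j-1}\ \text{ if }\varepsilon'_j=1,\qquad Y_{j-1}=T_{p\gamma'_j}Y_j\ \text{ if }\varepsilon'_j=-1,\qquad z^pY_{j+2n}=Y_j. \tag{8}$$

Any finite set of the elements $1\otimes y'_j$ lies in a lattice
$$\mathcal L=R^+\otimes_\varphi z^{-a}N^+(w').$$
This lattice is $\delta$-stable and finite free over $R^+$, hence $\mathfrak m$-adically complete. For these $j$ we have $\delta^iY_j\in\xi^i\mathcal L$.

Thus $u(\delta)Y_j$ converges for every $u\in\Lambda[[X]]$. It depends continuously on $u$ for the $(\mathfrak m,X)$-adic topology. It lies in $\widetilde N$, because the partial sums do and the tails eventually lie in $\xi^n\mathcal L\subset\widetilde N$.

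Let $\tau$ be the continuous $\Lambda$-algebra endomorphism of $\Lambda[[X]]$ with $\tau X=\xi+q^pX$. By (3), $u(\delta)z^p=z^p(\tau u)(\delta)$ for polynomials $u$. By continuity,
$$z^p(\tau u)(\delta)\,Y_{j+2n}=u(\delta)\,Y_j\qquad\text{for all }u\in\Lambda[[X]]. \tag{9}$$

**Step 2: a gamma function.** Define a continuous map $\theta:\mathbb Z_p\to\Lambda[[X]]^\times$ by
$$\theta(\gamma)=[\gamma]+q^\gamma X\ \text{ if }p\nmid\gamma,\qquad \theta(\gamma)=1\ \text{ if }p\mid\gamma .$$
It satisfies $\tau\theta(\gamma)=\theta(\gamma+p)$. Put $\Theta(\gamma)=\prod_{r=0}^{p-1}\theta(\gamma+r)$. We claim that for every $\gamma\in\mathbb Z_p$ there is a unit $G_\gamma\in\Lambda[[X]]$ with
$$\tau G_\gamma/G_\gamma=\Theta(\gamma)/\Theta(0).$$
For $\gamma\in\mathbb N$, take $G_\gamma=\prod_{i=0}^{\gamma-1}\theta(i)$. The group $\Lambda[[X]]^\times$ is compact, so the image of $G\mapsto\tau G/G$ is closed. Since $\mathbb N$ is dense in $\mathbb Z_p$, the claim follows.

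Define units $u_k$, $k\in\mathbb Z$, by
$$u_0=\prod_{k=1}^{2n}G_{\gamma_k}^{\varepsilon_k},\qquad u_k=\theta(\gamma_k)^{\varepsilon_k}u_{k-1}.$$
The factors $\Theta(0)$ cancel because $\sum_{k=1}^{2n}\varepsilon_k=0$. Therefore
$$\tau u_0/u_0=\prod_{k=1}^{2n}\Theta(\gamma_k)^{\varepsilon_k}=u_{2np}/u_0 .$$
The sequences $\tau u_k$ and $u_{k+2np}$ satisfy the same recursion, so
$$u_{k+2np}=\tau u_k\qquad\text{for all }k. \tag{10}$$

**Step 3: the map.** Put $v_k=u_k(\delta)Y_{j(k)}$. These elements satisfy the relations (4) of $w$. If $p\nmid\gamma_k$, this follows from $j(k)=j(k-1)$ and the recursion for $u_k$. If $p\mid\gamma_k$, it follows from $u_k=u_{k-1}$ and (8). Moreover, (9) and (10) give $z^pv_{k+2np}=v_k$. Define
$$\Psi(y_k)=\sum_{r=0}^{p-1}z^r\,v_{k+2nr}. \tag{11}$$
Since $T_{\gamma_k}z^r=z^rT_{\gamma_{k+2nr}}$, these sums satisfy (4) term by term. They also satisfy (5), because
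$$z\Psi(y_{k+2n})=\sum_{r=1}^pz^rv_{k+2nr}=\Psi(y_k).$$
So (11) defines a $D$-linear map $N(w)\to\widetilde N$.

**Step 4: bijectivity.** Fix $k$, and choose $\mathcal L$ as in Step 1 for the indices $j(k+2nr)$, $0\le r<p$. The module $J=D^+\Psi(y_k)$ is an $R^+$-submodule of $\mathcal L$. It is closed, since $R^+$ is Noetherian and $\mathfrak m$-adically complete.

The elements $[1],\dots,[p-1]$ are units. By the Chinese remainder theorem, there are polynomials $f_i\in\Lambda[X]$ with
$$f_iu_k\equiv1\pmod{X^i},\qquad f_i\equiv0\pmod{\textstyle\prod_{r=1}^{p-1}(X-[r])^i}.$$
The first condition gives $f_i(\delta)v_k\equiv Y_{j(k)}$ modulo $\xi^i\mathcal L$. Since $(\delta-[r])^iz^r=q^{ri}z^r\delta^i$, the second gives $f_i(\delta)z^rv_{k+2nr}\in\xi^i\mathcal L$ for $0<r<p$. Hence $f_i(\delta)\Psi(y_k)\to Y_{j(k)}$, and so $Y_{j(k)}\in J$.

The function $j$ is surjective, so the image of $\Psi$ contains every $Y_j$. Thus $\Psi$ is a surjection between free $R$-modules of rank $n$, and hence an isomorphism. ∎

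Under $X=[ps]$, the series $G_\gamma$ for $\gamma\in\mathbb N$ is, up to sign, the ratio $\Gamma_{p,q}(ps+\gamma)/\Gamma_{p,q}(ps)$ of Koblitz's gamma functions [Ko]. Interpolation from integer parameters goes back to Dwork and is used in [Sm]. Operators of infinite order built from Pochhammer ratios appear in [GW].

## 4. Proof of Theorem A

(a) Take $w=w(p\alpha,\,p(\beta-1)+1)$. Among its letters $1,\dots,2np$, those divisible by $p$ are $p\alpha_1,\dots,p\alpha_n$ in the first period and $p\beta_1,\dots,p\beta_n$ in the last. So $w'=w(\alpha,\beta)$. By (6), $\widetilde N$ has basis $\xi^i\otimes\delta^iy'_0$ for $0\le i<n$. Now apply Theorem 3.

(b) We first sort $w(\alpha,\beta)$. Call a pair $k<l$ with $\gamma_k>\gamma_l$ an inversion. Since $\gamma_k=k/(2n)+O(1)$ as real numbers, there are finitely many inversions up to translation by $2n$. An exchange as in Lemma 2, made where $\gamma_k>\gamma_{k+1}$, lowers their number by one.

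After finitely many exchanges, chosen independently of $p$, we reach a word $w$ with $\gamma_k$ nondecreasing. By (6) and Lemma 2,
$$(D/DL_{\alpha,\beta})[1/c]\cong N(w)[1/c]$$
with $c$ as stated. Let $S$ be the matrix expressing the companion basis in the standard basis of $N(w)$.

A nondecreasing word with letters in $\frac1d\mathbb Z$ is determined, up to renumbering, by the strings $s_w(x)$ of signs of the letters equal to $x$. The string $s_w(x)$ depends only on $x\in\frac1d\mathbb Z/\mathbb Z$. The derived word is again nondecreasing with letters in $\frac1d\mathbb Z$, and
$$s_{w'}(x)=s_w(px).$$
Let $w^{(i)}$ be the $i$-th derived word, and **define $e_{i,1},\dots,e_{i,n}$ to be its weights**. Since $p^h\equiv1\pmod d$, we have $w^{(h)}=w$ up to renumbering. Theorem 3 gives maps
$$N(w)\to\varphi^*N(w')\to\dots\to\varphi^{h*}N(w^{(h)})=\varphi^{h*}N(w).$$
As $\varphi^{i-1}(\xi)=\Phi_{p^i}(q)$, the $i$-th map has matrix $U_i\Delta_i$ with $U_i\in GL_n(R)$. Renumbering changes the standard basis by a permutation and by powers of $z$. This change is absorbed into $U_h$ after reordering the diagonal of $\Delta_h$. The formula for $H$ follows.

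The constants $c$, $\varphi^h(c)$ and $\Phi_{p^i}(q)$ are nonzero at $q=1$. So $H|_{q=1}\in GL_n(E_p)$, and (2) specializes to the classical Frobenius equation. ∎

The proof works for any $h$ with $w^{(h)}=w$. For example, take $\alpha=(\frac15,\frac25,\frac35,\frac45)$ and $\beta=(1,1,1,1)$. For every $p\ne5$, including $2$ and $3$, we get a Frobenius matrix $U\operatorname{diag}(1,\xi,\xi^2,\xi^3)$ of period one with $U\in GL_4(R)$.

## 5. Proof of Theorem B

(a) Suppose $H\in GL_n(E)$ satisfies (2). Setting $z=0$ gives
$$C(0)H(0)=[p^h]\,H(0)\,\varphi^h(C(0)).$$
Since $H(0)\in GL_n(\Lambda)$ and $[p^h]\in\mathfrak m$, we get $C(0)\equiv0\pmod{\mathfrak m}$. But a companion matrix of size at least two has an entry equal to $1$.

(b) If all $e_{i,j}$ vanish, Theorem A(b) gives $H\in GL_n(R)$.

For the converse, specialize to $q=1$ and put $N_i=O\otimes_RN(w^{(i)})$. Now $\delta$ is a connection for $z\,d/dz$, and $\xi=p$. Say that a differential module $N$ over $O$ has *property* (T) if, for every $t$, it is generated by elements $v$ with $\delta v\in p^tN$.

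A Frobenius matrix in $GL_n(\mathcal E)$ gives isomorphisms $N_0\cong\varphi^{l*}N_0$ for arbitrarily large $l$. In $\varphi^{l*}N_0$ we have $\delta(1\otimes v)=p^l\otimes\delta v$, so $N_0$ has (T). It therefore suffices to prove the following.

*Claim. If $N_i$ has* (T)*, then the signs of $w^{(i+1)}$ alternate and $N_{i+1}$ has* (T).

Identify $N_i$ with $\widetilde N\subset\varphi^*N_{i+1}$, and use the notation of Theorem 3. On $\widetilde N/p\widetilde N$ the operator $\delta^p-\delta$ is $\mathbb F_p(z)$-linear, so it vanishes by (T).

Choose $j$ with $\eta'(j)=0$. For large $l$ we have $\delta Y_j\equiv\delta^{p^l}Y_j\equiv0$ modulo $p\widetilde N$. As $\delta Y_j=p\otimes\delta y'_j$, this means $1\otimes\delta y'_j\in\widetilde N$. Since $y'_{j+1}=(\delta+\gamma'_{j+1})y'_j$, we obtain $1\otimes y'_{j+1}\in\widetilde N$.

Suppose $\max\eta'\ge2$. By Lemma 1, $y'_{j+1}$ then has a unit coordinate on a standard basis vector of weight $1$. But for elements of $\widetilde N$ that coordinate is divisible by $p$. This is a contradiction. Hence the signs alternate, and $N_i\cong\varphi^*N_{i+1}$.

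Next, we have
$$\varphi^*N_{i+1}=\bigoplus_{r=0}^{p-1}z^r\otimes N_{i+1},\qquad \delta(z^r\otimes v)=z^r\otimes(r+p\delta)v .$$
Let $x=\sum z^r\otimes v_r$ satisfy $\delta x\equiv0\pmod{p^{t+1}}$. Then $v_r\equiv0\pmod p$ for $r\neq0$, and $\delta v_0\equiv0\pmod{p^t}$. Such elements $x$ generate $\varphi^*N_{i+1}$, so the corresponding $v_0$ span $N_{i+1}/p$. By Nakayama's lemma they generate $N_{i+1}$. This proves the claim.

Finally, suppose no $\alpha_i-\beta_j$ is an integer. By Dirichlet's theorem, the $e_{i,j}$ all vanish for almost all $p$ exactly when $a\alpha$ and $a\beta$ interlace on $\mathbb R/\mathbb Z$ for every $a\in(\mathbb Z/d)^\times$. By Beukers and Heckman [BH, Theorem 4.8], this condition is equivalent to finite monodromy. ∎

## 6. Proofs of Theorems C and D

Let $\pi$ be a prime element of $\Lambda$. The ring
$$E/\pi E=\varprojlim_t\,(\Lambda/(\pi,\mathfrak m^t))[z]_{(\mathfrak m,z)}$$
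embeds in $(\Lambda/\pi)[[z]]$. Hence $\pi$ is prime in $E$, and
$$E\cap\pi\Lambda[[z]]=\pi E. \tag{12}$$

### Proof of Theorem C

The ring $A=E_{(q-1)}$ is a discrete valuation ring, stable under $\sigma,\delta,\varphi$, with residue field contained in $E_p$. The last assertion of the theorem follows by reducing (2) modulo $q-1$.

For the first, let $M$ be the free $A$-module with $\delta e=Ce$, and put $M'=\varphi^{h*}M$. Through $H$, both are $\delta$-stable lattices in the same $K$-vector space. We use the Brauer–Nesbitt argument.

The lattices $M_i=M'+(q-1)^iM$ equal $M'$ for $i\gg0$ and are isomorphic to $M$ for $i\ll0$. They satisfy $(q-1)M_i\subset M_{i+1}\subset M_i$. So the reductions of $M_i$ and $M_{i+1}$ are both extensions, in opposite orders, of $M_i/M_{i+1}$ and $M_{i+1}/(q-1)M_i$. It follows that $\bar M=E_p\otimes_AM$ and its pullback under $z\mapsto z^{p^h}$ have the same composition factors $S_1,\dots,S_t$.

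The pullback has length $t$, and it is filtered with $t$ nonzero quotients, namely the pullbacks of the $S_i$. These quotients are therefore simple, and they are the $S_i$ in some order. Thus $\bigoplus S_i$ is isomorphic to its pullback. ∎

### Proof of Theorem D(a)

Let $Y_1,\dots,Y_\nu$ be a $\kappa$-basis of the solution space. These vectors are independent over $\kappa((z))$. Otherwise, take a shortest relation $\sum c_iY_i=0$ with one coefficient equal to $1$. Multiplying by $B$ and applying $\sigma^{-1}$ gives $\sum\sigma^{-1}(c_i)Y_i=0$. By minimality each $c_i$ is fixed by $\sigma$, so lies in $\kappa$, a contradiction. In particular, $\nu\le n$.

By (1), the vectors $H\varphi^h(Y_i)$ are solutions. They are independent, since $\varphi$ preserves nonvanishing of minors. So they form another basis.

Let $W$ be the $K$-span of the coordinates of the $Y_i$. Then $\dim W\le n\nu$, and we have just shown that $W=K\varphi^h(W)$. The map $K\otimes_{\varphi^h}W\to W$ is surjective, hence bijective. So $\varphi^h$ preserves linear independence in $W$.

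Take the least $s$ for which $f,\varphi^hf,\dots,\varphi^{sh}f$ are dependent over $K$. Then $s\le n\nu$, and in the relation $b_s\ne0$. Also $b_0\ne0$, since $\varphi^hf,\dots,\varphi^{sh}f$ are independent. Clear denominators so that $b_i\in E$. Then divide by the greatest common divisor, in the factorial ring $\Lambda$, of all Taylor coefficients of the $b_i$. By (12), the quotients stay in $E$. ∎

### Proof of Theorem D(b)

Put $\mathcal K=\operatorname{Frac}\mathcal E$. Let $W'\subset\operatorname{Frac}\Omega$ be the $\mathcal K$-span of $f,\dots,\varphi^{(s-1)h}f$. Since $b_0b_s\ne0$, we have $W'=\mathcal K\varphi^h(W')$. Put $W_0=W'\cap\Omega$. It contains $f$ and is stable under $\varphi^h$.

*The module $W_0$ is finite free over $\mathcal E$.* Both $O$ and $O_1$ are complete discrete valuation rings with uniformizer $p$. Lifting a basis of $\mathbb F_p((z))$ over $\mathbb F_p(z)$ shows that $O_1$ is the $p$-adic completion of a free $O$-module. Its coordinate functionals extend coefficientwise to $\mathcal E$-linear maps $\Omega\to\mathcal E$ that separate points.

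Extend these maps $\mathcal K$-linearly. Finitely many of them are jointly injective on the finite-dimensional space $W'$. So $W_0$ embeds in a finite free $\mathcal E$-module, and is finitely generated.

The module $W_0/(q-1)W_0$ embeds in $O_1$, so $(q-1,p)$ is a regular sequence on $W_0$. Since $\mathcal E$ is a regular local ring of dimension two, the Auslander–Buchsbaum formula shows that $W_0$ is free. Its rank $s'$ is at most $s$.

*The set $\varphi^h(W_0)$ generates $W_0$.* The monomials $q^az^b$ with $0\le a,b<P$ form a basis of $\mathcal E$ over $\varphi^h(\mathcal E)$, and of $\Omega$ over $\varphi^h(\Omega)$. For the variable $z$ this follows by reducing $O$ and $O_1$ modulo $p$. For $q$ it is Weierstrass division by $q^P-1$. The same monomials are then bases for the corresponding fraction fields.

Since $W'=\mathcal K\varphi^h(W')$, any $x\in W_0$ can be written
$$x=\sum_{a,b}q^az^b\,\varphi^h(x_{ab}),\qquad x_{ab}\in W'.$$
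Such an expansion is unique in $\operatorname{Frac}\Omega$, and $x$ has one with all $x_{ab}\in\Omega$. Hence $x_{ab}\in W_0$, as required.

A basis $g$ of $W_0$ therefore satisfies $g=\Gamma\varphi^h(g)$ with $\Gamma\in GL_{s'}(\mathcal E)$. Iterating $l$ times expresses $f$ as an $\mathcal E$-combination of the $\varphi^{lh}(g_i)$. Finally,
$$\varphi^{lh}(g_i)\equiv g_i(1,z^{P^l})\pmod{(q^{P^l}-1)\Omega},$$
which gives the congruence. ∎

### Proof of Theorem D(c)

Write $f=\sum a_ig_i$ with $a_i\in\mathcal E$. Work in $\Omega/\mathfrak m^t=\Lambda_t((z))$, where $\Lambda_t=\Lambda/\mathfrak m^t$ is a finite ring.

Elements of $\mathcal E/\mathfrak m^t$ are fractions whose denominators $b\in\Lambda_t[z]$ are nonzero modulo $\mathfrak m$. If $b_*\in\mathbb Z[z]$ is congruent to $b$ modulo $\mathfrak m$, then $(b_*-b)^t=0$, so $b$ divides $b_*^t$. Hence there is $Q_0\in\mathbb Z[z]$, nonzero modulo $p$, such that $Q_0\Gamma$ and all $Q_0a_i$ are polynomial.

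Put $Q=Q_0^{p^t}$. Then $Q(z^P)=Q(z)^P$ in $\Lambda_t[z]$. The vector $\tilde g=g/Q$ satisfies
$$\tilde g=\tilde\Gamma\,\varphi^h(\tilde g),\qquad f=\sum_i(Qa_i)\,\tilde g_i,$$
where $\tilde\Gamma=Q^{P-1}\Gamma$ and the $Qa_i$ are polynomial. Let $m$ bound their degrees.

Let a superscript $(l)$ denote the substitution $q\mapsto q^{P^l}$, with $z$ fixed. Since $\Lambda_t$ is finite, there are only finitely many vectors $\tilde g^{(l)}$. They satisfy
$$\tilde g^{(l)}(z)=\tilde\Gamma^{(l)}(z)\,\tilde g^{(l+1)}(z^P).$$
Let $\Sigma$ be the set of combinations of the $\tilde g_i^{(l)}$ with coefficients in $\Lambda_t[z]$ of degree at most $m$. It is finite and contains $f$.

For $0\le r<P$, consider the section operator $\mathcal C_r(\sum c_iz^i)=\sum c_{Pi+r}z^i$. For a polynomial $A$ it satisfies $\mathcal C_r(A(z)G(z^P))=\mathcal C_r(A)\,G(z)$. Since $2m/P\le m$, the last displayed equation gives $\mathcal C_r\Sigma\subset\Sigma$.

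So the $P$-kernel of the coefficient sequence of $f\bmod\mathfrak m^t$ is finite. By Eilenberg's criterion the sequence is $P$-automatic, and hence $p$-automatic [AS, §6.6]. ∎

### Application to basic hypergeometric series

**Corollary.** *In Theorem A(b), suppose $\beta\in(0,1]^n$ and $\beta_n=1$. Then*
$$f=\sum_{k\ge0}\ \prod_{i=1}^n\frac{(q^{\alpha_i};q)_k}{(q^{\beta_i};q)_k}\ z^k$$
*satisfies the identity of Theorem D(a) with $s\le n$, in place of the bound $n^2$. Theorem D(b) and (c) apply whenever $f\in\Lambda[[z]]$. This is always so if $\beta=(1,\dots,1)$.*

*Proof.* The series solves $L_{\alpha,\beta}$, which has a Frobenius matrix in $GL_n(K)$ by Theorem A. The lowest exponent $k$ of a nonzero Laurent solution satisfies $\prod_j[k+\beta_j-1]=0$, which forces $k=0$. Hence $\nu=1$.

For the last assertion, $(q^\gamma;q)_k\in(q;q)_k\Lambda$ for positive integers $\gamma$, since Gaussian binomial coefficients are polynomials. Ideals of $\Lambda$ are closed, so the same holds for all $\gamma\in\mathbb Z_p$. ∎

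## References

[AS] J.-P. Allouche and J. Shallit, *Automatic Sequences*, Cambridge University Press, 2003.

[BH] F. Beukers and G. Heckman, *Monodromy for the hypergeometric function ${}_nF_{n-1}$*, Invent. Math. 95 (1989), 325–354.

[C] G. Christol, *Fonctions et éléments algébriques*, Pacific J. Math. 125 (1986), 1–37.

[F] R. Fedorov, *Variations of Hodge structures for hypergeometric differential operators and parabolic Higgs bundles*, Int. Math. Res. Not. (2018).

[GW] S. Garoufalidis and C. Wheeler, *Explicit classes in Habiro cohomology*, arXiv:2505.19885.

[Ke] K. S. Kedlaya, *Frobenius structures on hypergeometric equations*, arXiv:1912.13073.

[Ko] N. Koblitz, *q-extension of the p-adic gamma function*, Trans. Amer. Math. Soc. 260 (1980), 449–457.

[Sh] R. Shirai, *q-deformation with (φ,Γ) structure of the de Rham cohomology of the Legendre family of elliptic curves*, arXiv:2006.12310.

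[Sm] A. Smirnov, *Frobenius intertwiners for q-difference equations*, arXiv:2406.00206.

[V1] D. Vargas-Montoya, *Algébricité modulo p, séries hypergéométriques et structure de Frobenius forte*, Bull. Soc. Math. France 149 (2021), 439–477.

[V2] D. Vargas-Montoya, *Strong Frobenius structures associated with q-difference operators*, arXiv:2201.06283 (January 2022).
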